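\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}

\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\B}{\mathbb B}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\tG}{\tilde G}
\newcommand{\hG}{\hat G}
\newcommand{\hD}{\hat D}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of the infrared bound for self-avoiding walk,\\
percolation and the Ising model with long or finite range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small{\bf Abstract:}
We give a short proof of the infrared bound of Heydenreich, van der Hofstad and Sakai, with the same error term and in the same generality. It covers nearest-neighbor models in high dimensions, and spread-out models for $d>2(\alpha\wedge2)$ (self-avoiding walk, Ising model) or $d>3(\alpha\wedge2)$ (percolation). One linear identity yields an expansion for all three models, and its $n$th coefficient is bounded by a single ladder diagram. The expansion uses neither pivotal bonds nor random currents. All model-dependent input comes from classical correlation inequalities.}
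\end{quote}

\section{Introduction}

\subsection{Motivation and overview}
Above the upper critical dimension, the two-point function of a lattice model should resemble a random walk Green's function. Heydenreich, van der Hofstad and Sakai \cite{HHS} proved a sharp form of this statement for self-avoiding walk, percolation and the Ising model, allowing steps of infinite variance. Their proof analyzes three different lace expansions. These expansions and the bounds on their coefficients are taken from \cite{Slade06,BCHSS,Sakai07} and then adapted, and they carry most of the difficulty.

We prove the same theorem without these inputs. The starting point is that an expansion need not identify irreducible pieces of a configuration. It suffices to write the effect of an obstacle on the two-point function as a linear combination of two-point functions with new obstacles, in which the old obstacle has been forgotten. We call such a formula a \emph{restart identity}. For percolation it follows by opening bonds one at a time, and for the Ising model by deleting them one at a time. Iterating it produces ladder diagrams, which are easy to estimate. A continuity argument for the convolution inverse of the two-point function then finishes the proof.

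\subsection{The models}
For $g\colon\Zd\to\mathbb R$ we write $g(x,y)=g(y-x)$ and $\hat g(k)=\sum_xg(x)\e^{ik\cdot x}$. Integrals are over $[-\pi,\pi)^d$ with Lebesgue measure normalized to mass one. Pointwise products are written $gh$, convolutions $g*h$, and $\delta(x)=\delta_{0,x}$. A \emph{bond} is a pair $uv=\{u,v\}$ of distinct sites.

\subsubsection{The step distribution}
Throughout, $D$ is a probability distribution on $\Zd$ with $D(0)=0$ and $D(x)=D(-x)$. In the \emph{nearest-neighbor} case, $D(x)=\frac1{2d}\1_{\{|x|=1\}}$. In the \emph{spread-out} case, $D$ depends on a parameter $L\ge1$, and there are $\alpha,c_0,c_1,c_2>0$, independent of $L$, such that
\begin{equation}\label{spread}
\|D\|_\infty\le c_0L^{-d},\qquad
1-\hD(k)\ge\begin{cases}c_1(L|k|)^\alpha&\text{if }\|k\|_\infty\le 1/L,\\ c_2&\text{if }\|k\|_\infty\ge1/L.\end{cases}
\end{equation}
The finite-variance models of \cite{HHS} satisfy (\ref{spread}) with $\alpha=2$. The power-law models of \cite{HHS}, such as $D(x)\propto(|x/L|\vee1)^{-d-\alpha}$, satisfy it as well. We do not need the other conditions imposed on $D$ there.

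\subsubsection{Two-point function and susceptibility}
For $\tau\ge0$ let $J=\tau D$. The two-point function $G=G_\tau$ is defined as follows.
\begin{itemize}
\item \emph{Self-avoiding walk.} $G(x,y)$ is the sum of $J(\gamma)=\prod_iJ(\gamma_{i-1},\gamma_i)$ over self-avoiding walks $\gamma$ from $x$ to $y$.
\item \emph{Percolation} ($\|J\|_\infty\le1$). Bonds $uv$ are independently occupied with probability $J(u,v)$, and $G(x,y)=\P(x\leftrightarrow y)$. The cluster of $x$ is denoted $\Ccal(x)$.
\item \emph{Ising model} ($\|J\|_\infty<1$). In a finite box $\Lambda$, a configuration $\varphi\in\{\pm1\}^\Lambda$ has weight $\prod_{uv\subset\Lambda}(1+J(u,v)\varphi_u\varphi_v)$, and $G(x,y)=\lim_{\Lambda\uparrow\Zd}\langle\varphi_x\varphi_y\rangle_\Lambda$.
\end{itemize}
In each case $G$ is even, nonnegative and nondecreasing in $\tau$, and $G(0)=1$. The susceptibility is $\chi=\sum_xG(x)$. We put $s=2$ for self-avoiding walk and the Ising model, and $s=3$ for percolation.

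In \cite{HHS} the models are indexed by a parameter $z$, with $z_c=\sup\{z:\chi<\infty\}$. For self-avoiding walk and percolation, $\tau(z)=z$. For the Ising model with coupling $\mathcal J$ at inverse temperature $z$, the pair $(\tau(z),D)$ is defined by $\tanh(z\mathcal J(x))=\tau(z)D(x)$, so $D$ may depend on $z$. This causes no difficulty: given $z<z_c$, we freeze $D$ and vary $\tau$ in $[0,\tau(z)]$.

\subsubsection{Correlation inequalities}
For percolation we use Russo's formula and the BK inequality $\P(A\circ B)\le\P(A)\P(B)$ for increasing events \cite[Chapter 2]{Grimmett}. The latter implies the tree-graph bound \cite{AN}
\begin{equation}\label{tree}
\P(x\leftrightarrow u,\ x\leftrightarrow u')\le\sum_tG(x,t)G(t,u)G(t,u').
\end{equation}
For a finite Ising ferromagnet in zero field, Griffiths' inequalities \cite{Griffiths} say that $\langle\varphi_x\varphi_y\rangle$ is nonnegative and nondecreasing in each coupling. Lebowitz' inequality \cite{Lebowitz} says that
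\[
\langle\varphi_x\varphi_y\varphi_u\varphi_v\rangle-\langle\varphi_x\varphi_y\rangle\langle\varphi_u\varphi_v\rangle
\le\langle\varphi_x\varphi_u\rangle\langle\varphi_v\varphi_y\rangle+\langle\varphi_x\varphi_v\rangle\langle\varphi_u\varphi_y\rangle .
\]
Russo's formula and Lebowitz' inequality are used only to show that $G_\tau$ is continuous in $\tau$.

\subsection{Results}
Let $\beta$ be a suitable constant multiple of $1/d$ in the nearest-neighbor case, and of $L^{-d}$ in the spread-out case (see Proposition \ref{propRW}). The following is \cite[Theorem 1.1]{HHS}.

\begin{theorem}[Infrared bound]\label{thmMain}
Consider any of the three models. Suppose that $D$ is nearest-neighbor with $d$ sufficiently large, or spread-out with $d>(\alpha\wedge2)s$ and $L$ sufficiently large. Then, uniformly in $z\in[0,z_c)$ and $k\in[-\pi,\pi)^d$,
\begin{equation}\label{IR}
\hG(k)=\frac{1+O(\beta)}{\chi^{-1}+\tau(z)[1-\hD(k)]}.
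\end{equation}
\end{theorem}

\begin{cor}[Bubble and triangle conditions]\label{corBubble}
Under the same hypotheses, the $s$-fold convolution of $G$ satisfies $G^{*s}(0)\le1+O(\beta)$ for all $z\le z_c$.
\end{cor}

These conditions are known to imply mean-field values of critical exponents \cite{Aizenman,AF,AN,BA}; see \cite[Theorem 1.3]{HHS}. We do not revisit that step.

\subsection{Discussion and related work}\label{secDiscussion}
The lace expansion is due to Brydges and Spencer \cite{BS}. Hara and Slade used it to prove infrared bounds for percolation \cite{HS90} and self-avoiding walk \cite{HS92}. Our expansion belongs to this family.

For \textbf{self-avoiding walk}, Section \ref{secSAW} is the familiar inclusion-exclusion step \cite[Chapter 3]{Slade06}, and we claim nothing new there.

For \textbf{percolation}, the expansion in \cite{HS90,BCHSS} cuts a connection at a pivotal bond, and its diagrams must record the double connections that precede this bond. We also condition on a cluster and use independence outside it, as in \cite{AN,HS90}. However, we choose the cutting bond by a fixed enumeration. No double connections arise, and (\ref{tree}) is the only estimate the expansion needs.

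For the \textbf{Ising model}, the upper bound in (\ref{IR}) goes back to \cite{FSS} in reflection-positive cases. The general proof in \cite{HHS} rests on Sakai's random-current expansion \cite{Sakai07}. Sakai later found a flaw in the proof of its diagrammatic bounds, and obtained corrected bounds by expanding the coefficients a second time \cite{Sakai22}. Another expansion is proposed in \cite{KS}. We use none of these. We work with the backbone representation \cite{Aizenman,AF}, whose origins are in \cite{Fisher}, and derive what we need of it from a one-bond identity. The closest precedent is the work of Brydges, Helmuth and Holmes \cite{BHH}, who obtained a lace expansion for weakly coupled $|\varphi|^4$ models from a random walk representation and Griffiths' inequalities.

In the \textbf{analysis}, the weight $1-\cos(k\cdot x)$ and the second-difference estimate (\ref{second}) are adapted from \cite{BCHSS} and \cite[Lemma 5.7]{Slade06}. Inverting the two-point function in a Banach algebra is an idea of Bolthausen, van der Hofstad and Kozma \cite{BHK}. Here it lets one bootstrap function replace the three in \cite{HHS}. The convergence proofs in \cite{BHK,Slade22} concern weakly self-avoiding walk and start from the usual expansion.

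Some recent work avoids expansions. Duminil-Copin, Markar, Panis and Slade \cite{DMPS}, following Duminil-Copin and Panis \cite{DP}, treat many finite-range models at once and bound $G(x)$ by a multiple of $|x|^{-(d-2-\varepsilon)}$. This gives the bubble and triangle conditions for those models, but not the two-sided estimate (\ref{IR}) or the long-range case. Blanc-Renaudie \cite{BR} approximates finite-range percolation by a chain of clusters, each interacting only with its predecessor. Our iteration has a similar one-step memory, but it is exact and has signed weights.

\section{A general framework}\label{secFramework}
From now on $C$ denotes an absolute constant that may change from line to line. We use the notation
\[
\tG=J*G,\qquad w_k(x)=1-\cos(k\cdot x),\qquad \omega(k)=\chi^{-1}+\tau[1-\hD(k)].
\]
The function $\sqrt{2w_k(x)}=|1-\e^{ik\cdot x}|$ is subadditive in $x$. Hence, for $g,h\ge0$,
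\begin{equation}\label{split}
w_k(x_1+\dots+x_n)\le n\sum_{i=1}^nw_k(x_i),\qquad w_k\,(g*h)\le2(w_kg)*h+2g*(w_kh).
\end{equation}

\subsection{The random walk condition}
We use the same condition on $D$ as \cite{HHS}.
\begin{ass}[Random walk condition]\label{assRW}
The step distribution satisfies
\[
\|D\|_\infty\le\beta\qquad\text{and}\qquad\int\frac{\hD(k)^2}{[1-\hD(k)]^s}\dd k\le\beta .
\]
\end{ass}

\begin{prop}\label{propRW}
Assumption \ref{assRW} holds with $\beta=O(1/d)$ in the nearest-neighbor case for $d>4s$, and with $\beta=O(L^{-d})$ in the spread-out case for $d>(\alpha\wedge2)s$.
\end{prop}

Theorem \ref{thmMain} therefore follows from the next result, which also gives \cite[Theorem 2.3]{HHS}.

\begin{theorem}\label{thmGeneral}
There is an absolute constant $\beta_0\in(0,\frac14]$ with the following property. If Assumption \ref{assRW} holds with $\beta\le\beta_0$, then $|\hG(k)\omega(k)-1|\le C\beta$ for all $k$ and all $\tau$ with $\chi<\infty$.
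\end{theorem}

\subsection{The restart identity}
Define the even function
\begin{equation}\label{defS}
S=\begin{cases}\delta+G\tG&\text{if }s=2,\\ G&\text{if }s=3.\end{cases}
\end{equation}
Note that $S\ge\delta$. In the next proposition, $G^A$ is a two-point function in the presence of an obstacle $A$, and $m_A(u)$ measures how strongly $A$ is felt at the site $u$. For self-avoiding walk and percolation, $A$ is a set of forbidden sites and $m_A=\1_A$.

\begin{prop}[Restart identity]\label{propRestart}
Let $\tau\le2$ and $\chi<\infty$. For each model there is a countable set of obstacles $A$, with functions $0\le G^A(x,y)\le G(x,y)$ and $m_A(u)\ge0$, such that the following hold for an absolute constant $K$.

\smallskip\noindent
{\rm(a)} There are $\lambda_0\in[1-\tG(0),1]$ and $\mu_0(v,B)\ge0$ such that
\begin{gather}
G(0,y)=\lambda_0\delta_{0,y}+\sum_{v,B}\mu_0(v,B)\,G^B(v,y),\label{first}\\
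(1-\tG(0))J(v)\le\sum_B\mu_0(v,B)\le J(v),\qquad\sum_B\mu_0(v,B)\,m_B(u')\le J(v)S(u').\label{firstbd}
\end{gather}
{\rm(b)} For every site $x$ and obstacle $A$ there are real $\lambda=\lambda_{x,A}$ and $\mu=\mu_{x,A}$ such that
\begin{gather}
G(x,y)-G^A(x,y)=\lambda(y)+\sum_{u,v,B}\mu(u,v,B)\,G^B(v,y),\label{restart}\\
|\lambda(u)|\le Km_A(u)G(x,u),\qquad\sum_B|\mu(u,v,B)|\le Km_A(u)G(x,u)J(u,v),\label{mass}\\
\sum_B|\mu(u,v,B)|\,m_B(u')\le Km_A(u)J(u,v)\sum_tG(x,t)G(t,u)S(t,u').\label{mark}
\end{gather}
\end{prop}

In words, the connection reaches a site $u$ that feels $A$. It then either stops, or steps to $v$ and starts afresh with a new obstacle $B$ in place of $A$. Part (a) implies
\begin{equation}\label{onestep}
G\le\delta+\tG .
\end{equation}

\subsection{The expansion and its diagrammatic bounds}
For $n\ge1$ define the \emph{ladder}
\begin{equation}\label{ladder}
L_n(u)=\sum_{\substack{t_1,\dots,t_{n-1}\\u_1,\dots,u_{n-1}}}\ \prod_{i=1}^n\tG(u_{i-1},t_i)\,S(t_{i-1},u_i)\ \prod_{i=1}^{n-1}G(t_i,u_i),
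\end{equation}
where $t_0=u_0=0$ and $t_n=u_n=u$. It has two rails from $0$ to $u$, along which $\tG$ and $S$ alternate, and $n-1$ rungs $G$. In particular $L_1=\tG S$. Put
\[
T=\|G*\tG*S\|_\infty,\qquad W_k=\|(w_k\tG)*S\|_\infty+\|\tG*(w_kS)\|_\infty .
\]

\begin{lemma}[Ladder bounds]\label{lemLadder}
For $n\ge1$, $\ \|L_n\|_1\le T^n$ and $\|w_kL_n\|_1\le n^2\,W_k\,T^{n-1}$.
\end{lemma}
\begin{proof}
Let $\xi_i=t_i-u_{i-1}$, $\eta_i=u_i-t_{i-1}$ and $r_i=t_i-u_i$, so that $r_0=r_n=0$. Summing over all vertices in (\ref{ladder}), including $u$, amounts to summing over $r_1,\dots,r_{n-1}$ and over pairs $(\xi_i,\eta_i)$ with $\xi_i-\eta_i=r_{i-1}+r_i$. With $M=\tG*S$, this gives
\[
\|L_n\|_1=\sum_{r_1,\dots,r_{n-1}}\ \prod_{i=1}^nM(r_{i-1}+r_i)\prod_{i=1}^{n-1}G(r_i).
\]
Suppose that the $j$th factor $M$ is removed. Sum over $r_{j-1},\dots,r_1$ and then over $r_j,\dots,r_{n-1}$, in this order. Each sum has the form $\sum_rG(r)M(r+r')\le T$, so the total is at most $T^{n-1}$. Since $\|M\|_\infty\le T$, the first bound follows.

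Along one rail, $u=\xi_n+\eta_{n-1}+\xi_{n-2}+\cdots$. Thus $w_k(u)\le n\sum_j[w_k(\xi_j)+w_k(\eta_j)]$ by (\ref{split}). The $j$th term replaces the $j$th factor $M$ by a function bounded by $W_k$. This gives the second bound.
\end{proof}

\begin{prop}[Expansion]\label{propExpansion}
Let $\tau\le2$, $\chi<\infty$ and $KT<1$. Then
\begin{equation}\label{expansion}
G=\delta+J*G+\Phi*G+\Psi,
\end{equation}
where $|\Psi|\le\Lcal$ and $|\Phi|\le\Lcal*J$, with $\Lcal=\tG(0)\delta+\sum_{n\ge1}K^nL_n$.
\end{prop}
\begin{proof}[Proof subject to Proposition \ref{propRestart}]
Let $\nu_0=\mu_0$ and, for $n\ge1$,
\[
\psi_n(u)=\sum_{x,A}\nu_{n-1}(x,A)\lambda_{x,A}(u),\qquad
\nu_n(v,B)=\sum_{x,A,u}\nu_{n-1}(x,A)\mu_{x,A}(u,v,B).
\]
Induction on $n$, using (\ref{firstbd}) and (\ref{mark}), shows that
\[
\sum_A|\nu_n(x,A)|\,m_A(u)\le K^n\sum_{\substack{t_1,\dots,t_n\\u_1,\dots,u_n}}\Big[\prod_{i=1}^n\tG(u_{i-1},t_i)S(t_{i-1},u_i)G(t_i,u_i)\Big]J(u_n,x)S(t_n,u),
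\]
where $t_0=u_0=0$. Use this at level $n-1$, together with (\ref{mass}), to get
\begin{equation}\label{coeff}
|\psi_n|\le K^nL_n,\qquad\sum_B|\nu_n(v,B)|\le K^n(L_n*J)(v)\qquad(n\ge1).
\end{equation}
These estimates take absolute values term by term, so by Lemma \ref{lemLadder} all sums here converge absolutely. Now set
\[
\pi_n(v)=\sum_B\nu_n(v,B),\qquad R_n(y)=\sum_{v,B}\nu_n(v,B)\big[G(v,y)-G^B(v,y)\big].
\]
By (\ref{first}) and (\ref{restart}),
\[
G=\lambda_0\delta+\pi_0*G-R_0,\qquad R_{n-1}=\psi_n+\pi_n*G-R_n\quad(n\ge1).
\]
Moreover $|R_n|\le\chi\tau(KT)^n\to0$. Hence (\ref{expansion}) holds with
\[
\Psi=(\lambda_0-1)\delta+\sum_{n\ge1}(-1)^n\psi_n,\qquad\Phi=\pi_0-J+\sum_{n\ge1}(-1)^n\pi_n .
\]
The bounds on $\Psi$ and $\Phi$ follow from (\ref{coeff}) and Proposition \ref{propRestart}(a).
\end{proof}

\subsection{Completion of the argument and organization of proofs}
Suppose that $\chi<\infty$ and that $G$ has an inverse $\Gamma$ in the convolution algebra $\ell^1(\Zd)$. Then $\Gamma$ is real and even. In this case we define
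\begin{equation}\label{deff}
\Pi=\delta-J-\Gamma,\qquad f(\tau)=\|\Pi\|_1+\sup_k\frac{\|w_k\Pi\|_1}{\omega(k)} .
\end{equation}

\begin{prop}\label{propBoot}
If Assumption \ref{assRW} holds with $\beta$ sufficiently small and $\chi(\tau)<\infty$, then $G_\tau$ is invertible and $f(\tau)\le C\beta$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmGeneral} subject to Proposition \ref{propBoot}]
Since $\hat\Gamma(0)=\chi^{-1}$ and $\Pi$ is even,
\begin{equation}\label{Gammahat}
\frac1{\hG(k)}=\hat\Gamma(k)=\omega(k)+\sum_xw_k(x)\Pi(x).
\end{equation}
The last sum is at most $f(\tau)\omega(k)\le C\beta\omega(k)$ in absolute value.
\end{proof}

Three propositions remain. We prove Proposition \ref{propRW} in Section \ref{secRW}, Proposition \ref{propRestart} in Section \ref{secRestart}, and Proposition \ref{propBoot} in Section \ref{secAnalysis}, which also contains the proof of Corollary \ref{corBubble}.

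\section{The random walk estimates}\label{secRW}
The estimates in this section are standard, cf.\ \cite{BCHSS,HHS}. The bound on $\|D\|_\infty$ is immediate in both cases.

\begin{proof}[Proof of Proposition \ref{propRW}, nearest-neighbor case]
The steps of a closed four-step walk form two opposite pairs, so $\int\hD^4=D^{*4}(0)\le3(2d)^{-2}$. By the Cauchy--Schwarz inequality, it suffices to bound $\int[1-\hD]^{-2s}$ uniformly in $d\ge m:=4s+1$. The quantity $1-\hD(k)$ is the average, over $m$-element sets $I\subset\{1,\dots,d\}$, of $\frac1m\sum_{j\in I}(1-\cos k_j)$. By convexity of $a\mapsto a^{-2s}$, the integral in dimension $d$ is at most the integral in dimension $m$. The latter is finite because $m>4s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propRW}, spread-out case]
Let $0<\|k\|_\infty\le1/L$ and $n=\lceil1/(L\|k\|_\infty)\rceil$. By (\ref{split}) and (\ref{spread}), $n^2[1-\hD(k)]\ge1-\hD(nk)\ge c_2$. Combined with the first case in (\ref{spread}), this gives $1-\hD(k)\ge c(L\|k\|_\infty)^{\alpha\wedge2}$ for some $c>0$. As $d>(\alpha\wedge2)s$, these $k$ contribute $O(L^{-d})$ to the integral. The remaining $k$ contribute at most $c_2^{-s}\int\hD^2=c_2^{-s}\sum_xD(x)^2\le c_2^{-s}c_0L^{-d}$.
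\end{proof}

\section{The restart identity}\label{secRestart}
We prove Proposition \ref{propRestart} for one model at a time, assuming $\tau\le2$ and $\chi<\infty$.

\subsection{The restart identity for self-avoiding walk}\label{secSAW}
An obstacle is a finite set $A\subset\Zd$, and $m_A=\1_A$. We define $G^A$ by keeping only the walks with no site in $A$. Splitting off the first step gives (a), with $\lambda_0=1$ and $\mu_0(v,B)=J(v)\1_{\{B=\{0\}\}}$.

For (b), cut a walk from $x$ that meets $A$ at its first site $u\in A$. Call the initial piece $\gamma$. The walk either ends at $u$, or steps to some $v$ and avoids $\gamma$ from then on. So (\ref{restart}) holds with
\[
\lambda(u)=\sum_\gamma J(\gamma),\qquad\mu(u,v,B)=J(u,v)\sum_\gamma J(\gamma)\1_{\{\gamma\text{ has site set }B\}},
\]
where $\gamma$ ranges over self-avoiding walks from $x$ to $u$ that meet $A$ exactly in $u$. These walks have total weight at most $\1_A(u)G(x,u)$. Those that visit $u'$ have weight at most $\1_A(u)G(x,u')G(u',u)$. Since $S\ge\delta$, we obtain (\ref{mass}) and (\ref{mark}) with $K=1$.

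\subsection{The restart identity for percolation}\label{secPerc}
Again an obstacle is a finite set $A\subset\Zd$, and $m_A=\1_A$. Let $G^A(x,y)$ be the probability that $x$ and $y$ are joined by an occupied path with no site in $A$. All clusters are almost surely finite, since $\chi<\infty$.

Fix $x$ and $A$. Let $X$ be the set of endpoints of occupied paths from $x$ whose sites, except possibly the last, lie outside $A$. The trivial path is allowed, so $x\in X$. The event $\{X=X_0\}$ depends only on bonds that touch $X_0\setminus A$, and every occupied bond leaving $X$ starts in $X\cap A$. As $G^A(x,y)=\P(y\in X\setminus A)$, we have
\begin{equation}\label{perc1}
G(x,y)-G^A(x,y)=\P(y\in X\cap A)+\P(y\in\Ccal(x)\setminus X).
\end{equation}

Given $X$, list the pairs in $(X\cap A)\times X^c$ as $(u_1,v_1),(u_2,v_2),\dots$ by a fixed rule. If $u_iv_i$ is occupied, let $Y_i$ be the cluster of $v_i$ in the configuration restricted to $X^c$. Otherwise let $Y_i=\varnothing$. The sets
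\[
B_i=X\cup Y_1\cup\dots\cup Y_{i-1}
\]
increase to $\Ccal(x)$, and $B_i\setminus X$ is a union of clusters of the restricted configuration. Therefore $y\in B_{i+1}\setminus B_i$ if and only if $u_iv_i$ is occupied and $v_i$ is joined to $y$ by an occupied path with no site in $B_i$.

The event $\{X=X_0,\,B_i=B\}$ depends only on bonds that touch $B$. It does not depend on $u_iv_i$, because this bond does not touch $X_0\setminus A$ and is not involved in $Y_1,\dots,Y_{i-1}$. By independence,
\[
\P(y\in B_{i+1}\setminus B_i\mid X=X_0,\,B_i=B)=J(u_i,v_i)\,G^B(v_i,y).
\]
Write $B_{(u,v)}$ for the set $B_i$ with $(u_i,v_i)=(u,v)$. Summing over $i$, $X_0$ and $B$ turns (\ref{perc1}) into (\ref{restart}), with
\[
\lambda(u)=\1_A(u)\P(u\in X),\qquad
\mu(u,v,B)=\1_A(u)J(u,v)\,\P\big(u\in X,\ v\notin X,\ B_{(u,v)}=B\big).
\]
Both $X$ and $B_{(u,v)}$ are contained in $\Ccal(x)$. This gives (\ref{mass}) with $K=1$, and also
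\[
\sum_B\mu(u,v,B)\1_B(u')\le\1_A(u)J(u,v)\,\P(x\leftrightarrow u,\ x\leftrightarrow u').
\]
Now (\ref{mark}) follows from (\ref{tree}), since $S=G$.

For (a), take $x=0$ and $A=\{0\}$. Then $G^A(0,y)=0$ and $X=\{0\}$, so (\ref{first}) holds with $\lambda_0=1$ and $\mu_0(v,B)=\mu(0,v,B)$. We have $\sum_B\mu_0(v,B)=J(v)$, and the last display gives the second bound in (\ref{firstbd}).

\subsection{The restart identity for the Ising model}\label{secIsing}
Let $\B$ be the set of all bonds. For $E\subset\B$, let $J_E(u,v)=J(u,v)\1_{\{uv\in E\}}$, and let $G_E$ be the infinite-volume two-point function with weights $J_E$. By Griffiths' inequalities, $G_E$ exists and $0\le G_F\le G_E\le G\le1$ for $F\subset E$. Separating the factor $1+J_E(u,v)\varphi_u\varphi_v$ from the weight in finite volume, and passing to the limit, gives
\begin{equation}\label{bond}
G_E(u,y)=\frac{G_{E\setminus\{uv\}}(u,y)+J_E(u,v)\,G_{E\setminus\{uv\}}(v,y)}{1+J_E(u,v)\,G_{E\setminus\{uv\}}(u,v)} .
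\end{equation}

Fix an enumeration of $\Zd$, with associated order $\preceq$. Let $E_{(u,v)}$ be $E$ with all bonds $uv'$, $v'\preceq v$, removed. Define
\begin{gather*}
c_E(u,v)=\frac1{1+J_E(u,v)G_{E_{(u,v)}}(u,v)},\\
p_E(u,v)=J_E(u,v)\prod_{v'\preceq v}c_E(u,v'),\qquad q_E(u)=\prod_{v'}c_E(u,v').
\end{gather*}
Since $\tau\le2$, we have
\begin{equation}\label{pq}
\max\{\e^{-2},\,1-\tG(0)\}\le q_E(u)\le1,\qquad q_E(u)J_E(u,v)\le p_E(u,v)\le J_E(u,v).
\end{equation}
Applying (\ref{bond}) to the bonds at $u$ in order yields
\begin{equation}\label{site}
G_E(u,y)=q_E(u)\delta_{u,y}+\sum_vp_E(u,v)\,G_{E_{(u,v)}}(v,y).
\end{equation}
To justify the limit here, note that in a finite box the procedure ends with $u$ isolated. This shows that $G_F(u,y)\le\sum_vJ_F(u,v)$ for every $F$ and $y\ne u$. Hence $G_{E_{(u,v)}}(u,y)\to\delta_{u,y}$ as $v$ runs through the enumeration.

For a walk $\gamma$, not necessarily self-avoiding, let $\gamma v$ be its extension by a step to $v$. Define $E_\gamma$ and $\rho_E(\gamma)$ recursively. For a walk with no steps they equal $E$ and $1$. If $\gamma$ ends at $u$, then
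\[
E_{\gamma v}=(E_\gamma)_{(u,v)},\qquad\rho_E(\gamma v)=\rho_E(\gamma)\,p_{E_\gamma}(u,v).
\]

\begin{lemma}[Walk representation]\label{lemWalk}
For every $E\subset\B$, $\ G_E(x,y)=\sum_{\gamma:x\to y}\rho_E(\gamma)q_{E_\gamma}(y)$, and
\begin{equation}\label{walkbd}
\sum_{\gamma:x\to y}\rho_E(\gamma)\le\e^2G(x,y),\qquad\sum_{\gamma:x\to y,\ t\in\gamma}\rho_E(\gamma)\le\e^4G(x,t)G(t,y).
\end{equation}
\end{lemma}
\begin{proof}
Iterating (\ref{site}) $n$ times gives the terms of the representation with fewer than $n$ steps, plus a remainder. The remainder is nonnegative and at most the total $\rho_E$-weight of $n$-step walks from $x$. Dropping it and using $q\ge\e^{-2}$ gives the first bound. Thus all walks from $x$ have total weight at most $\e^2\chi<\infty$, and so the remainder tends to zero. For the second bound, split $\gamma$ into $\gamma'$ and $\gamma''$ at its first visit to $t$. Then $\rho_E(\gamma)=\rho_E(\gamma')\rho_{E_{\gamma'}}(\gamma'')$, and we apply the first bound twice.
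\end{proof}

The next lemma controls the effect of deleting bonds. Its first part is a form of Simon's inequality \cite{Simon}.

\begin{lemma}[Deleting bonds]\label{lemDelete}
Let $F\subset E$, and suppose that every bond of $E\setminus F$ touches the finite set $V\subset\Zd$. Put $m(u)=\sum_{a\in V}S(a,u)$. Then
\begin{gather}
G_E(x,y)-G_F(x,y)\le\e^4\sum_{a\in V}G(x,a)G(a,y),\label{simon}\\
|q_E(u)-q_F(u)|\le\e^4m(u),\qquad|p_E(u,v)-p_F(u,v)|\le\e^4m(u)J(u,v)\quad\text{if }v\notin V.\label{lip}
\end{gather}
\end{lemma}
\begin{proof}
By Griffiths' inequalities, deleting bonds can only increase $c$. Hence a walk $\gamma$ from $x$ to $y$ that avoids $V$ satisfies $\rho_E(\gamma)q_{E_\gamma}(y)\le\rho_F(\gamma)q_{F_\gamma}(y)$. The other walks visit some $a\in V$, so Lemma \ref{lemWalk} gives (\ref{simon}). Next,
\[
0\le c_F(u,v)-c_E(u,v)\le\big(J_EG_{E_{(u,v)}}-J_FG_{F_{(u,v)}}\big)(u,v)\le\e^4J(u,v)\sum_{a\in V}G(u,a)G(a,v).
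\]
The last step is (\ref{simon}) if $J_E(u,v)=J_F(u,v)$. Otherwise $u$ or $v$ lies in $V$, and the sum contains the term $G(u,v)$. Summing over $v$ gives
\[
\sum_v|c_F(u,v)-c_E(u,v)|\le\e^4\sum_{a\in V}(G\tG)(a,u)\le\e^4m(u).
\]
Two products of numbers in $[0,1]$ differ by at most the sum of the differences of their factors. This proves the bound on $q$, and the bound on $p$ when $u,v\notin V$. If $u\in V$, the bound on $p$ is trivial because $m(u)\ge1$.
\end{proof}

As a special case of (\ref{simon}), $G(v,y)\le G_{\B_{(0,v)}}(v,y)+\e^4G(v)G(y)$. Multiply by $J(v)$ and sum over $v$. Using $J(v)\le\e^2p_\B(0,v)$, (\ref{site}) and $\tG(0)\le2$, we find
\begin{equation}\label{tildeG}
\tG\le(\e^2+2\e^4)\,G .
\end{equation}

\begin{proof}[Proof of Proposition \ref{propRestart} for the Ising model]
An obstacle is a pair $A=(F,V)$, where $V\subset\Zd$ and $\B\setminus F$ are finite and every bond of $\B\setminus F$ touches $V$. Set $G^A=G_F$ and $m_A(u)=\sum_{a\in V}S(a,u)$. Part (a) follows from (\ref{site}) and (\ref{pq}) with $E=\B$ and $u=0$, the step to $v$ creating the obstacle $(\B_{(0,v)},\{0\})$.

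For (b), fix $x$, $y$ and $A=(F,V)$. In what follows $\gamma$ is a walk from $x$ and $u$ is its endpoint. Let $\Delta(\gamma)=G_{\B_\gamma}(u,y)-G_{F_\gamma}(u,y)$. Subtracting two instances of (\ref{site}) gives
\[
\Delta(\gamma)-\sum_vp_{F_\gamma}(u,v)\Delta(\gamma v)=(q_{\B_\gamma}-q_{F_\gamma})(u)\,\delta_{u,y}+\sum_v(p_{\B_\gamma}-p_{F_\gamma})(u,v)\,G_{\B_{\gamma v}}(v,y).
\]
Multiply by $\rho_F(\gamma)$ and sum over $\gamma$. The sums converge absolutely by (\ref{walkbd}), and the left side telescopes to $G(x,y)-G_F(x,y)$.

On the right side, (\ref{lip}) applies to $F_\gamma\subset\B_\gamma$ and bounds every coefficient except those with $v\in V$. In these exceptional terms we use $|p_{\B_\gamma}-p_{F_\gamma}|\le J$ and expand $G_{\B_{\gamma v}}(v,y)$ once more by (\ref{site}). We assign the resulting terms to the walk $\gamma v$, whose endpoint satisfies $m_A(v)\ge1$. Altogether,
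\begin{equation}\label{ising}
G(x,y)-G_F(x,y)=\sum_\gamma\Big[b(\gamma)\delta_{u,y}+\sum_vb(\gamma,v)\,G_{\B_{\gamma v}}(v,y)\Big],
\end{equation}
with coefficients that do not depend on $y$ and satisfy
\[
|b(\gamma)|\le\e^4m_A(u)\bar\rho(\gamma),\qquad|b(\gamma,v)|\le\e^4m_A(u)\bar\rho(\gamma)J(u,v).
\]
Here $\bar\rho(\gamma)=1$ if $\gamma$ has no steps. Otherwise $\bar\rho(\gamma)=\rho_F(\gamma)+\rho_F(\gamma^-)J(u^-,u)$, where $\gamma^-$ is $\gamma$ without its last step and $u^-$ is the endpoint of $\gamma^-$. By (\ref{walkbd}) and (\ref{tildeG}),
\begin{equation}\label{rhobar}
\sum_{\gamma:x\to u}\bar\rho(\gamma)\le CG(x,u),\qquad\sum_{\gamma:x\to u,\ t\in\gamma}\bar\rho(\gamma)\le CG(x,t)G(t,u).
\end{equation}
For $t\ne u$ the second bound uses $t\in\gamma^-$, and for $t=u$ it is the first bound.

Finally, group the terms of (\ref{ising}) by $u$, $v$ and the obstacle $B=(\B_{\gamma v},\{\text{sites of }\gamma\})$. This gives (\ref{restart}). Since $m_B(u')=\sum_{t\in\gamma}S(t,u')$, the two bounds in (\ref{rhobar}) give (\ref{mass}) and (\ref{mark}).
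\end{proof}

\section{Analysis of the expansion}\label{secAnalysis}
Throughout this section, Assumption \ref{assRW} holds with $\beta\le\frac14$. In particular, all three models are defined for $\tau\le2$.

\subsection{The bootstrap argument}
Proposition \ref{propBoot} is a consequence of two lemmas.

\begin{lemma}[Continuity]\label{lemCont}
If $\tau<\tau'\le2$, then $\|G_{\tau'}-G_\tau\|_1\le2(\tau'-\tau)\chi(\tau')^2$.
\end{lemma}
\begin{proof}
The two-point function $G^\Lambda$ of the model restricted to a finite box satisfies
\[
0\le\partial_\tau G^\Lambda(x,y)\le2\sum_{u,v}G^\Lambda(x,u)D(u,v)G^\Lambda(v,y).
\]
For self-avoiding walk, cut the walk at the differentiated step. For percolation, use Russo's formula and the BK inequality. For the Ising model, the derivative is the sum over bonds $uv$ of $D(u,v)/(1-J(u,v)^2)$ times the covariance of $\varphi_x\varphi_y$ and $\varphi_u\varphi_v$; use Lebowitz' inequality and $J\le\frac12$. Now bound $G^\Lambda$ by $G_{\tau'}$, integrate, let $\Lambda\uparrow\Zd$, and sum over $y$.
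\end{proof}

\begin{lemma}[Improvement]\label{lemImprove}
Let $\beta$ be sufficiently small. If $\chi(\tau)<\infty$, $G_\tau$ is invertible and $f(\tau)\le\frac12$, then $\tau\le\frac32$, $\|\Gamma\|_1\le3$ and $f(\tau)\le C\beta\le\frac14$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{propBoot} subject to Lemma \ref{lemImprove}]
Let $\chi(\tau_0)<\infty$ and $I=[0,\tau_0\wedge2]$. By Lemma \ref{lemCont}, the map $\tau\mapsto G_\tau\in\ell^1$ is continuous on $I$. Hence the set of $\tau\in I$ for which $G_\tau$ is invertible is open in $I$, and $\Pi$ is $\ell^1$-continuous on it. So is $f$ continuous there, because $0\le w_k\le2$, while $\omega(k)$ is at least $1/\chi(\tau_0)$ and is continuous in $\tau$ uniformly in $k$.

Let $I'$ be the set of $\tau\in I$ such that $G_\tau$ is invertible and $f(\tau)\le\frac12$. It contains $0$, since $G_0=\delta$. It is open in $I$, since $f\le\frac14$ on $I'$. It is also closed. Indeed, if $\tau_n\in I'$ and $\tau_n\to\tau$, then
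\[
\|\Gamma_{\tau_n}*G_\tau-\delta\|_1\le3\|G_\tau-G_{\tau_n}\|_1<1
\]
for large $n$. So $G_\tau$ is invertible by the Neumann series, and $f(\tau)\le\frac12$ by continuity. Thus $I'=I$. Lemma \ref{lemImprove} now gives $\tau_0\le\frac32$, so that $\tau_0\in I'$, and $f(\tau_0)\le C\beta$.
\end{proof}

\subsection{Improvement of the bound}
\begin{proof}[Proof of Lemma \ref{lemImprove}]
\emph{Step 1: consequences of the hypothesis.}
From $\chi^{-1}=1-\tau-\hat\Pi(0)$ we get $\tau\le\frac32$. Also $\|w_kJ\|_1=\tau[1-\hD(k)]\le\omega(k)$. Hence (\ref{deff}) and (\ref{Gammahat}) give
\begin{equation}\label{apriori}
\|\Gamma\|_1\le3,\qquad\|w_k\Gamma\|_1\le\tfrac32\omega(k),\qquad\hat\Gamma(k)\ge\tfrac12\omega(k).
\end{equation}
Summing (\ref{onestep}) gives $1\le\chi^{-1}+\tau$, and multiplying this by $1-\hD\in[0,2]$ gives $1-\hD\le2\omega$. Thus $0<\hG\le4/(1-\hD)$. Distinguishing the cases $\hD\le\frac12$ and $\hD>\frac12$, we obtain $\hG^s\le C+C\hD^2/[1-\hD]^s$. Since $\hD^2\le1$ and $\int\hD^2\le\|D\|_\infty\le\beta$, Assumption \ref{assRW} yields
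\begin{equation}\label{integrals}
\int\hG(l)^s\dd l\le C,\qquad\sup_k\int\hD(l)^2\,\hG(l+k)^s\dd l\le C\beta .
\end{equation}

\emph{Step 2: the bound on $T$.}
By (\ref{onestep}) and $G\ge\delta$, we have $G^{*j}\le G^{*(j-1)}+J*G^{*s}$ for $1\le j\le s$. Consequently,
\begin{equation}\label{open}
G^{*s}\le\delta+sJ*G^{*s},\qquad\|J*G^{*s}\|_\infty\le\|J\|_\infty+s\tau^2\int\hD^2\hG^s\le C\beta .
\end{equation}
If $s=3$, then $T=\|J*G^{*3}\|_\infty$. If $s=2$, then $\|S\|_1=1+(J*G^{*2})(0)\le C$ and $T\le\|S\|_1\|J*G^{*2}\|_\infty$. In both cases,
\begin{equation}\label{Tbd}
\|\tG\|_\infty\le T\le C\beta .
\end{equation}

\emph{Step 3: the Fourier transform of $w_kG$.}
Fix $k$ and $l$. Put $g_0=\hat\Gamma(l)$ and $g_\pm=\hat\Gamma(l\pm k)$. Then $g_\pm=g_0-a\mp b$, where
\[
a=\sum_x\Gamma(x)\cos(l\cdot x)\,w_k(x),\qquad b=\sum_x\Gamma(x)\sin(l\cdot x)\sin(k\cdot x).
\]
By (\ref{apriori}), $|a|\le\frac32\omega(k)$. By the Cauchy--Schwarz inequality and $\sin^2\le2(1-\cos)$, we have $b^2\le9\omega(l)\omega(k)\le18g_0\omega(k)$. Direct computation gives
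\[
\widehat{w_kG}(l)=\frac1{g_0}-\frac1{2g_+}-\frac1{2g_-}=-\frac a2\Big(\frac1{g_0g_+}+\frac1{g_0g_-}\Big)-\frac{b^2}{g_0g_+g_-}.
\]
Therefore
\begin{equation}\label{second}
\big|\widehat{w_kG}(l)\big|\,\hG(l)^{s-2}\le20\,\omega(k)\sum_{j\in\{-1,0,1\}}\hG(l+jk)^s .
\end{equation}

\emph{Step 4: the bound on $W_k$.}
Integrating (\ref{second}) and using (\ref{integrals}) gives
\begin{equation}\label{wG}
\|(w_kG)*G^{*(s-2)}\|_\infty\le C\omega(k),
\end{equation}
where $G^{*0}=\delta$. The same bound holds with $w_k\tG$ in place of $w_kG$. Indeed, $w_k\tG\le2(w_kJ)*G+2J*(w_kG)$ by (\ref{split}), while $\|w_kJ\|_1\le\omega(k)$ and $\|G^{*(s-1)}\|_\infty\le C$ by (\ref{open}).

If $s=3$, then $S=G$, and these two bounds control the two terms in $W_k$. If $s=2$, the first term is at most $\|w_k\tG\|_\infty\|S\|_1$. For the second term, note that
\begin{equation}\label{wS}
w_kS=(w_kG)\tG\le C\omega(k)\tG\qquad\text{and}\qquad\|\tG*\tG\|_\infty\le C\beta\qquad(s=2),
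\end{equation}
by (\ref{wG}) and (\ref{open}). In both cases, $W_k\le C\omega(k)$.

\emph{Step 5: the first ladder.}
Lemma \ref{lemLadder} gives no small factor for $\|w_kL_1\|_1$, so we estimate this term directly. If $s=2$, then $\|w_k\tG S\|_1\le C\beta\omega(k)$ by (\ref{wS}). If $s=3$, we use $\tG\le J+J*J*G$, and $G(x)\le\tG(x)$ for $x\ne0$. By Parseval's identity,
\[
\|w_k\tG G\|_1\le\|\tG\|_\infty\|w_kJ\|_1+\tau^2\int\hD(l)^2\,\hG(l)\,\big|\widehat{w_kG}(l)\big|\dd l\le C\beta\omega(k),
\]
where the last step uses (\ref{Tbd}), (\ref{second}) and (\ref{integrals}).

\emph{Step 6: conclusion.}
For small $\beta$, (\ref{Tbd}) gives $KT\le\frac12$, so Proposition \ref{propExpansion} applies. By Lemma \ref{lemLadder} and Steps 2, 4 and 5,
\[
\|\Lcal\|_1\le T+\sum_{n\ge1}(KT)^n\le C\beta,\qquad
\|w_k\Lcal\|_1\le K\|w_kL_1\|_1+W_k\sum_{n\ge2}n^2K^nT^{n-1}\le C\beta\omega(k).
\]
Convolving (\ref{expansion}) with $\Gamma$ gives $\Pi=\Phi+\Psi*\Gamma$. Hence $|\Pi|\le\Lcal*(J+|\Gamma|)$. By (\ref{apriori}) and (\ref{split}), it follows that $\|\Pi\|_1\le C\beta$ and $\|w_k\Pi\|_1\le C\beta\omega(k)$. Thus $f(\tau)\le C\beta$, which is at most $\frac14$ for small $\beta$.
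\end{proof}

This completes the proofs of Theorems \ref{thmGeneral} and \ref{thmMain}.

\begin{proof}[Proof of Corollary \ref{corBubble}]
For $z<z_c$, Proposition \ref{propBoot} shows that (\ref{open}) holds, so $G^{*s}(0)\le1+C\beta$. Each $G(x)$ is the supremum of its finite-volume versions, which are continuous and nondecreasing in $z$. It is therefore left-continuous in $z$, and monotone convergence extends the bound to $z_c$.
\end{proof}

\end{document}
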